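\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{itheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\Bbbk}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\tT}{\tilde T}
\newcommand{\BB}{\mathfrak B}
\newcommand{\tB}{\tilde{\mathfrak B}}
\newcommand{\EE}{\mathfrak E}
\newcommand{\FF}{\mathfrak F}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\newcommand{\Lpi}{\mathbf L\pi}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\qH}{\operatorname{qH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

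\begin{document}

\title{On unification of colored knot homologies in all Lie types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Webster's categorification of the Reshetikhin--Turaev invariants is compatible with cabling, for every simple Lie algebra and all colors. Each simple highest weight object of a categorified tensor product defines a functor, and this functor slides along tangles, turning a single strand into a cable. It follows that the link homology obtained by inserting categorified projectors into cables agrees with Webster's in every type. In simply-laced types we compute the quantum annular homology of all zero-framed parallel cables of an arbitrary knot. It decomposes according to tensor product multiplicities, with the colored homologies of the knot as coefficients. Thus the colored homologies of a knot form a functor on the representation category of $U_q(\g)$, as anticipated by Beliakova, Hogancamp, Putyra and Wehrli.
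\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Reshetikhin--Turaev invariants of a knot $K$ in different colors are tied together by cabling. An intertwiner $V_\mu\to V_{\lambda_1}\otimes\dots\otimes V_{\lambda_\ell}$ can be slid along $K$, and so the invariant of a parallel cable is a sum of colored invariants of $K$, weighted by tensor product multiplicities. How much of this survives categorification is a basic question about link homology.

For $\mathfrak{sl}_2$, cabling underlies the colored homologies of Khovanov \cite{Kh05} and of Cooper and Krushkal \cite{CK12}, which are not isomorphic. Beliakova, Hogancamp, Putyra and Wehrli \cite{BHPW} showed that they agree for the unknot after passing to the quantum annular homology of \cite{BPW19}. They expect that, for any Lie algebra $\g$, the colored homology of a fixed knot is a functor on representations of $U_q(\g)$. For $\mathfrak{sl}_2$ they conjecture such a functor whose values on tensor powers are the quantum annular homologies of cables \cite[\S1.2]{BHPW}.

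We address this question for an arbitrary simple Lie algebra $\g$, in the framework of Webster \cite{Web17}. He attaches to a sequence $a$ of dominant weights a finite-dimensional graded algebra $T^a$, which categorifies the corresponding tensor product $V_a$, and to a colored tangle $\Theta$ a derived functor $\Phi(\Theta)$. There are then three models for the homology of $K$ colored by $\lambda$. One can use a single strand of color $\lambda$. One can write $\lambda$ as a sum of smaller weights, cable $K$, and insert a categorified projector. Or one can try to extract a summand from the quantum annular homology of a cable. We show that these models agree.

We need some notation. Cut $K$ open to a $(1,1)$-tangle. For $\bl=(\lambda_1,\dots,\lambda_\ell)$, let $K^\bl$ be its $\ell$-cable with these colors. The highest weight space of $V_\mu$ is categorified by a one-dimensional $T^\mu$-module $\kk_\mu$, and
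\[
\Phi(K^\mu)(\kk_\mu)\cong H_\mu(K)\otimes\kk_\mu
\]
for a bigraded vector space $H_\mu(K)$. This is the reduced $\mu$-colored homology of $K$. A \emph{highest weight simple} is a simple $T^\bl$-module killed by all raising functors. Those of weight $\mu$ index the summands $V_\mu$ of $V_\bl$.

Our main result is that the categorified intertwiners slide along knots.

\begin{itheorem}\label{thm:slide}
Let $\g$ be any simple Lie algebra, and $X$ a highest weight simple $T^\bl$-module of weight $\mu$. For all sequences $a,b$ there is a functor
\[
\iota_X\colon D^-(T^{a\mu b})\to D^-(T^{a\bl b}),
\]
sending $\kk_\mu$ to $X$ when $a$ and $b$ are empty, with the following property. Let $\Theta$ be a colored tangle, and $S$ an evenly framed component running from the bottom to the top. Let $\Theta^\mu$ be obtained by coloring $S$ with $\mu$, and $\Theta^\bl$ by replacing $S$ with its $\bl$-colored cable. Then
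\[
\Phi(\Theta^\bl)\circ\iota_X\cong\iota_X\circ\Phi(\Theta^\mu).
\]
In particular, $\Phi(K^\bl)(X)\cong H_\mu(K)\otimes X$ for every evenly framed knot $K$.
\end{itheorem}

The proof rests on the observation that $X$ satisfies the relations of a single red strand in Webster's calculus. To compare the crossing of this strand with a cabled crossing, we invert the dots. Both then become trivial, and this produces a comparison map without any case analysis of relations.

\subsection{Categorified projectors}
Let $\lambda=\lambda_1+\dots+\lambda_\ell$. There is an idempotent $e\in T^\bl$ with $eT^\bl e=T^\lambda$. The complex
\[
P_\bl=T^\bl e\Lo_{T^\lambda}eT^\bl
\]
categorifies the projection of $V_\bl$ onto $V_\lambda$. It generalizes the categorified Jones--Wenzl projector, and is defined in the same way when other strands are present.

\begin{itheorem}\label{thm:proj}
Let $L$ be a framed link colored by dominant weights of a simple Lie algebra. Write each color as a sum of dominant weights, replace each component by the corresponding cable, and insert one projector into each cable. The resulting complex is quasi-isomorphic to Webster's complex of $L$, up to an overall grading shift depending only on the colors and framings.
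\end{itheorem}

Thus the homologies in all colors can be computed from cables in fundamental colors.

\subsection{Cables and the representation category}
For a tangle $\Theta$ from $a$ to $a$, let $\qH(\Theta)$ be the quantum Hochschild homology of $T^a$ with coefficients in $\Phi(\Theta)$, for an indeterminate $q$. This is the quantum annular homology of the closure of $\Theta$; see \S\ref{ss:qH}.

\begin{itheorem}\label{thm:cable}
Let $\g$ be simply-laced, let the ground field be $\mathbb C$, and let $K$ be an evenly framed knot. For every $\bl$ there is an isomorphism of bigraded $U_q(\g)$-modules
\[
\qH(K^\bl)\cong\bigoplus_\mu\Hom_{U_q(\g)}(V_\mu,V_\bl)\otimes H_\mu(K)\otimes V_\mu .
\]
\end{itheorem}

In other words, the functor
\[
C(K;V)=\bigoplus_\mu\Hom_{U_q(\g)}(V_\mu,V)\otimes H_\mu(K)\otimes V_\mu
\]
on finite-dimensional representations sends every tensor product of irreducibles to the quantum annular homology of the corresponding cable. Its value on $V_\lambda$ is also computed by the projector model (Corollary~\ref{cor:three}).

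The even framing hypothesis includes the Seifert framing, and we do not treat odd framings in Theorems~\ref{thm:slide} and~\ref{thm:cable}. The restriction on $\g$ and on the field in Theorem~\ref{thm:cable} comes from positivity of the grading. We do not claim that morphisms of representations act on $C(K;-)$ through cobordism maps.

\subsection{Earlier work}
For $\mathfrak{sl}_2$, the projector model is developed in \cite{CK12,FSS12,SS22}, and its agreement with Webster's invariant is due to Webster \cite{Web16}. Cautis \cite{Cau15} defines colored $\mathfrak{sl}_n$ homology by projectors. For the top summand $V_\lambda\subset V_\bl$, our functor $\iota_X$ is Webster's splitting of a red strand \cite[\S4]{Web17}. We know of no earlier cabling theorem for the other summands in general type.

Without neighboring strands, $\iota_X$ is an instance of Rouquier's universal property of minimal categorifications \cite{Rou08}. Lemma~\ref{lem:KK} is a version of the exact sequence of Kang and Kashiwara \cite{KK12}. Treating a simple module with its $R$-matrices as an object that other strands can cross is close to the braiders of \cite{KKOP21}. Lie algebra and quantum group actions on annular homology go back to \cite{GLW18,BPW19}.

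\subsection{Organization}
Section~\ref{sec:prelim} states the results of Webster that we use. Section~\ref{sec:toolkit} develops the convolution product. In Section~\ref{sec:coupons} we construct $\iota_X$ and move it through a crossing. Theorems~\ref{thm:slide} and~\ref{thm:proj} are proved in Section~\ref{sec:cabling}, and Theorem~\ref{thm:cable} in Section~\ref{sec:annular}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
The ground field $\kk$ is algebraically closed. The simple roots of $\g$ are $\alpha_i$ for $i\in I$, and $\lambda^i=2\langle\lambda,\alpha_i\rangle/\langle\alpha_i,\alpha_i\rangle$. We write $\lambda^*$ for the highest weight of $V_\lambda^*$. Modules are graded right modules, maps are homogeneous, and shifts of the internal grading are usually suppressed. A \emph{kernel} is a bounded above complex of bimodules, up to quasi-isomorphism. It acts by derived tensor product. In a product of diagrams, the left factor is on top.

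\subsection{Tensor product algebras}
A \emph{word} is a finite sequence of black letters $i\in I$ and red letters, which are dominant weights. Its weight is the sum of its red letters minus the sum of the $\alpha_i$ over its black letters. We work with one weight at a time.

The algebra $\tT^a$ is spanned by diagrams of strands joining two words whose red letters form the sequence $a$. Black strands may carry dots, written $y$, and red strands do not cross each other. The relations \cite[\S4]{Web17} are planar isotopy, the Khovanov--Lauda--Rouquier relations among black strands, and the following.
\begin{enumerate}
\item[(R1)] A dot slides across a red strand. So does a crossing of two black strands that both pass from one side of the red strand to the other.
\item[(R2)] A bigon formed by a black strand $i$ and a red strand $\lambda$ equals $y^{\lambda^i}$.
\item[(R3)] If two black strands cross a red strand in opposite directions, sliding their crossing across it changes the diagram by a specified combination of diagrams without these three crossings.
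\end{enumerate}
A dot on $i$ has degree $\langle\alpha_i,\alpha_i\rangle$. A crossing of $i$ with $j$ has degree $-\langle\alpha_i,\alpha_j\rangle$, and one of $i$ with $\lambda$ has degree $\langle\alpha_i,\lambda\rangle$. For empty $a$ we get the KLR algebra $R$.

We write $e(\bi)$ for the idempotent of a word $\bi$, and denote the projective module $e(\bi)\tT^a$ by $\bi$ as well. The \emph{words of} a module $M$ are those with $Me(\bi)\ne0$. A word is \emph{violated} if it begins with a black letter. The algebra $T^a$ is the quotient of $\tT^a$ by the idempotents of violated words. Its modules are called \emph{cyclotomic}, and we put $\pi(M)=M\otimes_{\tT^a}T^a$.

Reflection in a horizontal line is an anti-automorphism, and defines the \emph{mirror image} of a module or kernel. Reflection in a vertical line, with a sign $-1$ for each crossing of equally labeled black strands, is an isomorphism from $\tT^a$ to the algebra of the reversed sequence. We call it the \emph{flip}.

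Let $s$ be a simple transposition of red strands. The bimodule $\tB_s$ is spanned by diagrams with this one red crossing, across which black strands slide freely. It is generated by the diagrams having no other crossing. For a permutation $\sigma$, the bimodule $\tB_\sigma$ is the tensor product of the $\tB_s$ along a reduced expression, and $\tB_1=\tT^a$.

We use three facts about these algebras.
\begin{enumerate}
\item[(W1)] \cite[\S\S4.3, 6.1]{Web17} For each permutation $w$ of the strands inducing $\sigma$ on the red ones, fix a diagram $\psi_w$ with the minimal number of crossings. The $\psi_w$ times monomials in dots form a basis of $\tB_\sigma$. A diagram with $n$ crossings is a combination of basis elements with at most $n$ crossings.
\item[(W2)] \cite[\S\S4, 5.2]{Web17} The algebra $T^a$ is finite-dimensional, and its modules carry a categorical $\g$-action categorifying $V_a$. The functor $\FF_i$ is induction along adding a strand $i$ on the right. Its right adjoint $\EE_i$ is restriction to words ending in $i$, and both are exact. The simple modules form the crystal of $V_a$.
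\item[(W3)] \cite[\S6]{Web15} If $\g$ is simply-laced and $\kk=\mathbb C$, then $T^a$ is graded Morita equivalent to a non-negatively graded algebra whose degree zero part is a product of copies of $\kk$.
\end{enumerate}
In particular, \emph{all words of a highest weight simple begin and end with a red letter}.

\subsection{Tangle invariants}
The last fact we need involves the convolution $\circ$, recalled in \S\ref{ss:shuffles}.
\begin{enumerate}
\item[(W4)] \cite[\S\S6--8]{Web17} A colored framed oriented tangle $\Theta$ has a kernel $\Phi(\Theta)$ between the algebras $T^a$ of its ends, where a downward end of color $\lambda$ is read as $\lambda^*$. It is an isotopy invariant and is compatible with composition. Up to shifts in the two gradings:
\begin{itemize}
\item a ribbon twist is the identity;
\item a positive crossing is the quotient $\BB_s$ of $\tB_s$ by all diagrams that pass through a violated word;
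\item a positive permutation braid is the underived tensor product $\BB_\sigma$ of the $\BB_s$;
\item a cup at the far left creating $(\eta,\eta^*)$ is $L_\eta\circ T^a$, where $L_\eta$ is a highest weight simple of weight zero;
\item a cap at the far left is the mirror image of such a cup.
\end{itemize}
\end{enumerate}
Here ``positive'' refers to the generators of the braid group, regardless of orientations.

\begin{remark}
One may also define the cup as the right adjoint of the cap. At the far left this makes no difference: the induced and the coinduced module are both $L_\eta\otimes Y$, since no strand can pass between the two factors.

Invariance is stated in \cite{Web17} for functors, but it holds for kernels. Indeed, each elementary relation between tangles can be written with one side given by a bimodule in a single cohomological degree. In that case an isomorphism of functors, evaluated on the regular module, is an isomorphism of kernels.
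\end{remark}

Any cup is isotopic to a cup at the far left followed by a positive braid moving its legs into place, and similarly for caps. A negative crossing is a rotated positive one. Hence every tangle is a composite of positive crossings, twists, and cups and caps at the far left.

\section{Convolution toolkit}\label{sec:toolkit}

\subsection{Shuffles}\label{ss:shuffles}
Let $M_k$ be a $\tT^{a_k}$-module for $k=1,\dots,r$. Let $\sigma$ be a permutation of the red strands of $a_1\cdots a_r$ that preserves the order within each $a_k$. Concatenation of diagrams makes $\bigotimes_k\tT^{a_k}$ act on the left of the appropriate summand of $\tB_\sigma$. By (W1) this summand is projective, and
\begin{equation}\label{eq:shuffle}
(M_1\boxtimes\dots\boxtimes M_r)\otimes\tB_\sigma=\bigoplus\big(M_1e(\bi_1)\otimes\dots\otimes M_re(\bi_r)\big)\psi_w .
\end{equation}
The sum is over words $\bi_k$ and over their shuffles $w$ that induce $\sigma$.

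For $\sigma=1$ this is the \emph{convolution} $M_1\circ\dots\circ M_r$. It is exact and associative, and $\bi\circ\bj$ is the word $\bi\bj$. A convolution of cyclotomic modules is cyclotomic, and $\FF_iN=\pi(N\circ i)$. For general $\sigma$, the module \eqref{eq:shuffle} equals $(M_1\circ\dots\circ M_r)\Lo\tB_\sigma$. When $r=2$ and $\sigma$ interchanges the two blocks, we denote it by $M_1\bowtie M_2$.

\begin{lemma}\label{lem:count}
Suppose that each non-zero summand of \eqref{eq:shuffle} with bottom word $\bj$ has at least $p$ crossings. Then every diagram with bottom word $\bj$ and fewer than $p$ crossings annihilates $M_1\boxtimes\dots\boxtimes M_r$. Hence there are no correction terms for dot slides in diagrams with $p$ crossings, or for triple point moves in diagrams with at most $p+1$ crossings.
\end{lemma}

\begin{proof}
The first claim follows from (W1). The correction term of a dot slide has one crossing fewer, and that of a triple point move has three fewer.
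\end{proof}

\begin{lemma}\label{lem:swap}
If all words of $N$ begin with a red letter and all words of $X$ end with one, then crossing the two blocks defines an isomorphism $X\circ N\to N\bowtie X$.
\end{lemma}

\begin{proof}
The only shuffle in $X\circ N$ is the trivial one, and the only one in $N\bowtie X$ is the crossing of the two blocks. The resulting linear bijection is a module map by Lemma~\ref{lem:count}.
\end{proof}

\begin{lemma}\label{lem:KK}
Let $N$ be a finite-dimensional $T^a$-module, with $a$ non-empty. Pulling a strand $i$ across $N$ defines a map $r_i$, which commutes with the dot on that strand and fits into an exact sequence
\[
0\to i\circ N\xrightarrow{\ r_i\ }N\circ i\to\FF_iN\to0 .
\]
\end{lemma}

\begin{proof}
The violated words of $N\circ i$ come only from the longest shuffle. By Lemma~\ref{lem:count} they span a copy of $i\boxtimes N$. This defines $r_i$ and shows that its cokernel is $\pi(N\circ i)$. The source and target of $r_i$ are free $\kk[y]$-modules of the same finite rank, by \eqref{eq:shuffle}. The cokernel is finite-dimensional, so $r_i$ is injective.
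\end{proof}

\subsection{Passing to the cyclotomic quotient}

\begin{lemma}\label{lem:res}
Let $\bi$ be a word with red letters $\eta_1,\dots,\eta_r$.
\begin{enumerate}
\item If $\bi$ begins with a red letter, then $e(\bi)T$ has a finite resolution whose term of degree zero is $\bi$ and whose other terms are sums of violated words.
\item The module $\bi$ has a finite filtration with subquotients $\bj\circ N_1\circ\dots\circ N_r$, where $N_k=e(\eta_k\bv_k)T^{\eta_k}$ and the words $\bj,\bv_k$ are black.
\end{enumerate}
\end{lemma}

\begin{proof}
Use induction on the length of $\bi$. Appending a red letter is handled by convolving with it. Suppose we append a black letter $i$. For (1), let $Q$ be the resolution of $e(\bi)T$. Then the cone of a lift $i\circ Q\to Q\circ i$ of $r_i$ resolves $\FF_i(e(\bi)T)=e(\bi i)T$. For (2), apply Lemma~\ref{lem:KK} to $N_r,N_{r-1},\dots,N_1$ in turn.
\end{proof}

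Part (1) gives $T\Lo_{\tT}T=T$. So $D^-(T)$ is the full subcategory of $D^-(\tT)$ consisting of complexes with cyclotomic cohomology, and the same holds for bimodules. Resolving a module $W$ by words also gives
\begin{equation}\label{eq:violated}
\Lpi(i\circ W)=0 .
\end{equation}

We say that a kernel $M$ from $\tT^a$ to $\tT^{a'}$ \emph{descends} if $\Lpi(e(\bi)M)=0$ for all violated words $\bi$. Then $\overline M=M\Lo T^{a'}$ is a kernel from $T^a$ to $T^{a'}$. If $N$ also descends, then
\[
\overline{M\Lo N}=M\Lo_{\tT^{a'}}\overline N=\overline M\Lo_{T^{a'}}\overline N .
\]
Therefore relations between kernels may be checked over the algebras $\tT$.

\begin{lemma}\label{lem:descend}
The bimodules $\tB_\sigma$ and $L_\eta\circ\tT^a$, and the mirror image of the latter, descend to the kernels listed in {\rm(W4)}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:res}(2) and \eqref{eq:violated}, the module $e(\bi)T=\Lpi(\bi)$ is an iterated extension of modules $N_1\circ\dots\circ N_r$. By \eqref{eq:shuffle}, the functor $-\Lo\tB_\sigma$ sends these to cyclotomic modules in degree zero. Taking mirror images, $\tB_\sigma\Lo T$ is concentrated in degree zero and is killed by violated idempotents on both sides. For $\sigma=s$ it is thus $\BB_s$, and for general $\sigma$ it is the tensor product $\BB_\sigma$.

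A highest weight object of weight zero is killed by each $\FF_i$. So $L_\eta\circ i\cong i\circ L_\eta$ by Lemma~\ref{lem:KK}. Now \eqref{eq:violated} and Lemma~\ref{lem:res}(1) give $\Lpi(L_\eta\circ\tT^a)=L_\eta\circ T^a$. Finally, $L_\eta\circ\tT^a$ is projective over $\tT^a$, and tensoring it with $T^a$ on that side gives the cyclotomic module $L_\eta\circ T^a$. The mirror image of this statement treats the cap.
\end{proof}

\subsection{Local functors}
Let $G$ be a right exact functor that modifies a given block of red strands, and is defined in the presence of arbitrary other strands. We call $G$ \emph{local} if concatenation of diagrams gives natural isomorphisms
\[
W\circ G(Y)\circ W'\to G(W\circ Y\circ W')
\]
whenever $Y$ contains the block. For cups and caps at the far left we omit $W$. Since these maps are concatenations, they are compatible with associativity. Resolving by words shows that the derived functor of $G$ satisfies the same formula.

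Crossings are local by \eqref{eq:shuffle}, and the cup is local by definition. For the cap, let $\bu$ be a word containing the red letters $\eta,\eta^*$. In each shuffle contributing to $(L_\eta\circ\tT)e(\bu\bw)$, all strands of $L_\eta$ end in $\bu$, because the words of $L_\eta$ end with $\eta^*$. So this left module is the convolution of $(L_\eta\circ\tT)e(\bu)$ with $\tT e(\bw)$. The mirror image of this statement is locality of the cap.

\begin{lemma}\label{lem:interchange}
The kernels of two local functors that modify disjoint blocks commute.
\end{lemma}

\begin{proof}
Let $G$ act to the left of $G'$. Cut a word as $\bu\bv$, with the first block in $\bu$ and the second in $\bv$. Both derived composites send it to the module $G(\bu)\circ G'(\bv)$ in degree zero. By associativity, the resulting isomorphism between them is independent of the cut. It commutes with all diagrams supported on one side of the cut. Each dot or crossing lies on one side of a suitable cut, so we obtain an isomorphism of bimodules.
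\end{proof}

\section{Highest weight coupons}\label{sec:coupons}

Fix a highest weight simple $T^\bl$-module $X$ of weight $\mu$. Let $x$ be a distinguished red letter of color $\mu$.

\subsection{The module $X$ as a red strand}
Lemma~\ref{lem:KK} and its flip give injective maps
\[
r_i\colon i\circ X\to X\circ i,\qquad r_i'\colon X\circ i\to i\circ X .
\]
Each has degree $\langle\alpha_i,\mu\rangle$ and commutes with the dot $y$ on the strand $i$.

In $i\circ X$ only the trivial shuffle gives violated words. By adjunction,
\[
\End(i\circ X)=\kk[y]\otimes\End(X)=\kk[y].
\]
Comparing degrees, $r_i'r_i$ is a non-zero multiple of $y^{\mu^i}$. Rescale $r'_i$ so that $r_i'r_i=y^{\mu^i}$. Then $r_i$ becomes invertible when $y$ is inverted, and $X\circ i$ is free over $\kk[y]$. Hence $r_ir_i'=y^{\mu^i}$ as well.

\begin{proposition}\label{prop:coupon}
There is a monoidal functor $\iota$ from words and diagrams to modules which sends $x$ to $X$ and the two crossings of $x$ with $i$ to $r_i$ and $r_i'$, and which fixes all other letters and generators.
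\end{proposition}

\begin{proof}
We check the relations involving $x$. We have just verified (R2) and the dot slide in (R1). For the rest of (R1), suppose that $X$ has $p$ strands and two black strands both pass across it. A shuffle with these two strands at the far end has at least $2p$ crossings. The two sides of (R1) have $2p+1$ crossings, so they agree by Lemma~\ref{lem:count}.

Let $\rho$ be the difference of the two sides of (R3). Multiply it, at the top and at the bottom, by the crossing that brings the left black strand to the right of $x$. Using only (R1) and (R2), the product can be rewritten as the strand $x$ next to an element of $R$. This element is zero, because $\rho=0$ in $\tT^\mu$ and $R$ embeds in $\tT^\mu$ by (W1). So the product maps to zero. The two added crossings become invertible when the dots are inverted, and the source and target of $\iota(\rho)$ are free over the dots. Thus $\iota(\rho)=0$.
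\end{proof}

Put $M_X=\bigoplus_\bi\iota(\bi)$, where $\bi$ runs over words with red letters $axb$. This is a $(\tT^{a\mu b},\tT^{a\bl b})$-bimodule. As a right module, $\iota(\bi)$ is generated by the elements having a vector $\xi\in X$ in place of $x$ and vertical strands elsewhere. We denote these by $\xi$ too.

The functor $-\otimes M_X$ is local, since $\iota$ is monoidal. It descends by \eqref{eq:violated}. We define $\iota_X$ by the kernel $\overline{M_X}$. When $a$ and $b$ are empty, $\iota_X(\kk_\mu)=\Lpi(X)=X$.

\subsection{Moving a coupon through a crossing}

\begin{proposition}\label{prop:natural}
Let $\eta$ be the red letter next to $x$ on either side. Let $s$ interchange $\eta$ and $x$, and let $\sigma$ move $\eta$ across the block $\bl$. Then
\[
\tB_s\Lo M_X\cong M_X\Lo\tB_\sigma .
\]
\end{proposition}

\begin{proof}
The flip preserves our hypotheses on $X$. It interchanges $r_i$ and $r'_i$ up to scalars, and moving a scalar from one to the other does not change the isomorphism class of $M_X$. So we may assume that the red letters are $a\,\eta\,x\,b$. Consider the underived products
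\[
M=\tB_s\otimes M_X,\qquad M'=M_X\otimes\tB_\sigma .
\]
For a word $\bi$ in which $\eta$ immediately precedes $x$, and for $\xi\in X$, put
\[
m(\bi,\xi)=\chi\otimes\xi\in M,\qquad m'(\bi,\xi)=\xi\otimes\chi_\sigma\in M'.
\]
Here $\chi$ is the red crossing alone, and in $\chi_\sigma$ the strand $\eta$ crosses all strands of $\xi$. The elements $\chi$ generate $\tB_s$ as a bimodule, and the elements $\xi$ generate $M_X$ as a right module. Hence the $m(\bi,\xi)$ generate $M$ as a bimodule.

\smallskip\noindent\emph{Step 1: there is a bimodule map $\varphi\colon M\to M'$ with $\varphi(m(\bi,\xi))=m'(\bi,\xi)$.}

Let $z\in\tT=\tT^{a\eta\mu b}$ be the product of the dots on all black strands. It is central. Let $e_+$ be the sum of the idempotents of words whose black letters all lie to the right of the red ones. Then $e_+\tT e_+=R$ by (W1).

For a word $\bi$, let $d_\bi\in e_+\tT e(\bi)$ be the diagram that pulls the black strands to the right without crossing them over each other. By (R1) and (R2), its mirror image times $d_\bi$ is a monomial in dots. So $e_+$ generates the unit ideal of $\tT[z^{-1}]$, and multiplication by $e_+$ is a Morita equivalence between $\tT[z^{-1}]$ and $R[z^{-1}]$.

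By locality and Lemma~\ref{lem:swap}, both $e_+M$ and $e_+M'$ are isomorphic to $a\circ X\circ\eta\circ b\circ R$. This identification respects both actions, and matches $m$ with $m'$ on the words in $e_+$. It therefore extends to a bimodule isomorphism
\[
\varphi\colon M[z^{-1}]\to M'[z^{-1}].
\]

Now let $\bi$ be any word with $\eta$ immediately preceding $x$, and let $\bi_+$ be the top word of $d_\bi$. Black strands slide freely across $\chi$. By the definition of $\iota$,
\[
d_\bi\,m(\bi,\xi)=m(\bi_+,\xi)\,d',
\]
where $d'$ moves the same black strands across the same red ones, treating the word of $\xi$ as a block. We claim that also $d_\bi\,m'(\bi,\xi)=m'(\bi_+,\xi)\,d'$.

To see this we must slide the black strands, one at a time, across $\chi_\sigma$. By locality this is a computation in $(\eta\boxtimes X\boxtimes i)\otimes\tB_\sigma$, at a bottom word beginning with $i$. Only the longest shuffle has such a bottom word, so Lemma~\ref{lem:count} proves the claim.

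Since $d_\bi$ acts injectively on $e(\bi)M'[z^{-1}]$, it follows that $\varphi(m(\bi,\xi))=m'(\bi,\xi)$. By \eqref{eq:shuffle}, each $e(\bi)M'$ is free over the dots acting on the left. Thus $M'$ embeds in $M'[z^{-1}]$, and $\varphi$ sends the generators of $M$ into $M'$.

\smallskip\noindent\emph{Step 2: $\varphi$ is an isomorphism, and there are no higher Tor groups.}

Every word has the form $\bu\,\eta\,\bv\,x\,\bw$ with $\bv$ black. Apply Lemma~\ref{lem:res}(2) to $\eta\bv$. The word then has a finite filtration with subquotients
\[
Y=\bu'\circ N\circ x\circ\bw,\qquad N=e(\eta\bv')T^\eta .
\]
By locality and Lemma~\ref{lem:swap}, applied first to $x$ and then to $X$,
\begin{equation}\label{eq:both}
Y\Lo\tB_s\Lo M_X\;\cong\;\bu'\circ X\circ N\circ\bw\;\cong\;Y\Lo M_X\Lo\tB_\sigma .
\end{equation}
So both derived products in the proposition are concentrated in degree zero, and $Y$ has no higher Tor with $M$ or $M'$.

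The middle module in \eqref{eq:both} is generated by the vectors $\xi\in X$ together with the generator of $N$. On the left, such an element is represented by $t\,m(\bi,\xi)$, where $\bi=\bu'\eta x\bv'\bw$ and $t$ moves $\bv'$ across $x$. Its image $t\,m'(\bi,\xi)$ is a fixed non-zero multiple of the diagram in which $\xi$ crosses the whole word $\eta\bv'$. That diagram represents the same element on the right of \eqref{eq:both}. Hence $Y\otimes\varphi$ is an isomorphism. By the five lemma, so is $\varphi$ on every word.
\end{proof}

\section{Cabling}\label{sec:cabling}

\subsection{The top summand}
Let $\lambda=\sum_k\lambda_k$, and let $X_0$ be the word $\lambda_1\cdots\lambda_\ell$. It is a highest weight simple of weight $\lambda$, and $\iota$ just splits the strand $x$ into $\ell$ parallel strands. Let $e$ be the sum of the idempotents of words in which these $\ell$ letters are adjacent. By (W1),
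\[
e\,\tT^{a\bl b}e=\tT^{a\lambda b},\qquad M_{X_0}=e\,\tT^{a\bl b}.
\]

The mirror image $\tT e$ of this bimodule gives the exact functor $W\mapsto We$. By \eqref{eq:shuffle} it is local, because a shuffle in which the block stays adjacent is a shuffle with a single red strand. Hence it descends by \eqref{eq:violated}, to the kernel $Te$. Call the resulting functor $p_\bl$. We have
\begin{equation}\label{eq:split}
p_\bl\circ\iota_{X_0}\cong\mathrm{id},\qquad\iota_{X_0}\circ p_\bl\cong P_\bl .
\end{equation}
Black strands slide freely across red crossings. So a crossing inside the block carries $\iota_{X_0}$ to a shift of the corresponding functor for the permuted sequence. In particular, a twist of the cable changes $\iota_{X_0}$ only by a grading shift.

\subsection{Tangles with coupons}
Let $\mathcal G$ be the strict braided monoidal category obtained from the category of colored framed tangles by freely adjoining morphisms
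\[
f_X\colon\mu\to\bl,\qquad p_\bl\colon\bl\to\lambda,
\]
for all $\bl$ and all highest weight simples $X$. We call them coupons.

\begin{proposition}\label{prop:graphs}
The invariant $\Phi$ extends to a functor from $\mathcal G$ to isomorphism classes of kernels, sending $f_X$ to $\iota_X$ and the coupon $p_\bl$ to the functor $p_\bl$.
\end{proposition}

\begin{proof}
As a category, $\mathcal G$ is generated by elementary tangles and coupons, with arbitrary vertical strands on both sides. There are three kinds of relations.

The relations among tangles hold by (W4).

The second kind says that a strand can pass over or under a coupon. For $f_X$ and positive crossings this is Proposition~\ref{prop:natural}, together with Lemma~\ref{lem:descend}. For $p_\bl$ it is the mirror image of the case of $X_0$. Negative crossings are the inverses of positive ones, so the relations for them follow.

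The third kind says that a coupon commutes with a generator on other strands. This is clear for twists. By Lemma~\ref{lem:interchange} it holds for coupons, for positive crossings and hence their inverses, and for cups and caps at the far left. Any other cup or cap is a composite of one at the far left with a braid that carries its legs across whole strands or blocks. A coupon commutes with that braid by the relations already proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slide}]
We first choose a diagram in which $S$ has the blackboard framing and all its cups and caps point from right to left. An extremum pointing the other way can be reversed by adding a self-crossing of either sign. After all are reversed, $S$ has rotation number zero, and hence an even number of self-crossings. Its writhe can be changed by $\pm2$ by adding a curl and reversing one of the two extrema of the curl. So every even framing is realized.

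These cups and caps are the maps $\mathrm{coev}\colon\mathbf 1\to V\otimes V^*$ and $\mathrm{ev}\colon V^*\otimes V\to\mathbf 1$ of a duality in $\mathcal G$. For $f=f_X$, let $f^*\colon\bl^*\to\mu^*$ be the dual morphism. As in any monoidal category with duals,
\[
\mathrm{ev}_\bl\circ(1\otimes f)=\mathrm{ev}_\mu\circ(f^*\otimes1),\qquad
(f\otimes1)\circ\mathrm{coev}_\mu=(1\otimes f^*)\circ\mathrm{coev}_\bl .
\]
Both $f$ and $f^*$ pass through crossings, because $\mathcal G$ is braided. We can therefore move the coupon along $S$ from the bottom to the top, as $f$ on upward segments and as $f^*$ on downward ones. The part of $S$ behind it acquires the color $\mu$. Thus $\Theta^\bl\circ f=f\circ\Theta^\mu$ in $\mathcal G$.

Proposition~\ref{prop:graphs} now gives the isomorphism, at the level of kernels. The last assertion follows by evaluating on $\kk_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
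Consider one component, and write its projector as $f_{X_0}\circ p_\bl$. Changing its framing changes both complexes by a shift, since a twist of the cable can be moved next to $f_{X_0}$. So we may assume that all its cups and caps point from right to left. Slide $f_{X_0}$ once around the component, as in the previous proof. It arrives at the other side of $p_\bl$, and the two cancel by \eqref{eq:split}. What remains is a single strand of color $\lambda$. Repeat this for each component.
\end{proof}

\section{Quantum annular homology of cables}\label{sec:annular}

In this section $\g$ is simply-laced and $\kk=\mathbb C$.

\subsection{Quantum Hochschild homology}\label{ss:qH}
Let $B$ be a finite-dimensional graded algebra and $Z$ a kernel from $B$ to $B$. Extend scalars to $\kk(q)$, and twist the right action on $Z$ by $c\mapsto q^{\deg c}c$. The Hochschild homology of $B$ with these coefficients is denoted $\qH(B,Z)$. It is bigraded, invariant under graded Morita equivalence, and unchanged when a product of kernels is permuted cyclically \cite{BPW19}. Hence $\qH(\Theta)=\qH(T^a,\Phi(\Theta))$ depends only on the annular closure of $\Theta$.

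We use the transfer maps of this shadow \cite{PS13,BPW19}. Let $N$ be a graded $(B,B')$-bimodule that is finitely generated and projective over $B'$. A morphism of kernels $\alpha\colon Z\Lo N\to N\Lo Z'$ induces a map
\[
[N,\alpha]\colon\qH(B,Z)\to\qH(B',Z')
\]
preserving both gradings. It depends only on the isomorphism class of the pair $(N,\alpha)$. Tensor products of pairs give composites, direct sums give sums, and shifting the grading of $N$ multiplies the map by a power of $q$.

\begin{lemma}\label{lem:action}
The functors $\EE_i,\FF_i$ commute with $\Phi(\Theta)$. They induce on each bigraded piece of $\qH(\Theta)$ the structure of a finite-dimensional $U_q(\g)$-module of type $1$, whose weight decomposition is that of $T^a$.
\end{lemma}

\begin{proof}
Let $G$ be a positive crossing, or a cup or cap at the far left. By locality, adding a strand $i$ on the right gives an isomorphism $\FF_iG\to G\FF_i$. It is compatible with dots and with crossings of added strands. Its mate under the adjunction $\FF_i\dashv\EE_i$ is a map $G\EE_i\to\EE_iG$. This mate is the mirror image of the first map for the mirror image of $G$, so it is also an isomorphism.

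Composing these isomorphisms, we obtain pairs $(\FF_i,\alpha)$ and $(\EE_i,\alpha)$ for $Z=\Phi(\Theta)$. The dot, the crossing, and the unit and counit of the adjunction are morphisms of pairs. The isomorphisms categorifying the commutators $[E_i,F_j]$ are built from these four maps \cite{Rou08}. So the transfers $E_i,F_i$ satisfy the commutator relations of $U_q(\g)$.

Each bigraded piece is finite-dimensional, since $Z$ is represented by a bounded above complex of finite-dimensional bimodules. On a finite-dimensional weight module, the Serre relations follow from the other relations.
\end{proof}

\subsection{Diagonal multiplicities}
Now let $Z=\Phi(K^\bl)$, with $K$ evenly framed. For a simple $T^\bl$-module $L$, let $\mu(L)$ be the highest weight of its component in the crystal.

\begin{lemma}\label{lem:diag}
The bigraded multiplicity of $L$ in the cohomology of $L\Lo Z$ equals the bigraded dimension of $H_{\mu(L)}(K)$.
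\end{lemma}

\begin{proof}
If $L$ is a highest weight simple, this is Theorem~\ref{thm:slide}. Otherwise choose $i$ with $\EE_iL\neq0$, and let $n$ be maximal with $\EE_i^nL\ne0$. By Lemma~\ref{lem:action}, $\EE_i^{n+1}$ kills every composition factor $L'$ of the cohomology of $L\Lo Z$.

For such an $L'$, the module $\EE_i^nL'$ is either zero or a sum of $[n]!$ copies of the simple module $\tilde e_i^{\,n}L'$, which determines $L'$ \cite[\S5]{CR08}. Apply the exact functor $\EE_i^n$ and cancel $[n]!$. This shows that the multiplicity in question is the same for $L$ and for $\tilde e_i^{\,n}L$. The latter has higher weight and lies in the same component, so we conclude by induction.
\end{proof}

\subsection{The cabling formula}

\begin{proof}[Proof of Theorem~\ref{thm:cable}]
By Lemma~\ref{lem:action},
\[
\qH(K^\bl)=\bigoplus_\mu m_\mu\otimes V_\mu
\]
for bigraded spaces $m_\mu$. Let $\mathcal X_\mu$ be the set of highest weight simples of weight $\mu$. By (W2) its size is the multiplicity of $V_\mu$ in $V_\bl$. We show that $m_\mu\cong\bigoplus_{X\in\mathcal X_\mu}H_\mu(K)$, by descending induction on $\mu$. Dimensions are bigraded, and are compared in each bidegree.

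Write $\qH_\mu$ for the $\mu$-weight space, and put
\[
U=\sum_iF_i\qH_{\mu+\alpha_i},\qquad\text{so that}\quad m_\mu\cong\qH_\mu/U .
\]
The inductive hypothesis and the crystal in (W2) give
\begin{equation}\label{eq:U}
\dim U=\sum_{\nu>\mu}\dim m_\nu\cdot\dim V_\nu(\mu)=\sum_L\dim H_{\mu(L)}(K),
\end{equation}
where $L$ runs over the simples of weight $\mu$ that are not in $\mathcal X_\mu$.

By (W3), we may replace the weight $\mu$ summand of $T^\bl$ with an algebra $B=B_0\oplus B_+$. Here $B_+$ is positively graded and $B_0=\bigoplus_L\kk e_L$, with $L$ running over the simples of weight $\mu$. Represent $Z$ by a bounded above complex of finitely generated projective bimodules.

Let $C(t)$ be the normalized Hochschild complex relative to $B_0$. Its terms are the cyclic tensor products $Z\otimes B_+^{\otimes n}$ over $B_0$, and we twist the right action on $Z$ by $c\mapsto t^{\deg c}c$. It is a complex of free $\kk[t]$-modules, of finite rank in each cohomological degree. At $t=q$ it computes $\qH_\mu$. At $t=0$ the face using the right action on $Z$ vanishes, and what remains is a bar complex:
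\[
C(0)\simeq\bigoplus_L(L\Lo_BZ)e_L .
\]
By Lemma~\ref{lem:diag}, the summand indexed by $L$ has cohomology of dimension $\dim H_{\mu(L)}(K)$.

Let $X\in\mathcal X_\mu$, regarded as a one-dimensional $B$-module. The isomorphism $X\Lo Z\cong H_\mu(K)\otimes X$ of Theorem~\ref{thm:slide} is adjoint to a map of bimodule complexes
\[
Z\to H_\mu(K)\otimes\End_\kk(X).
\]
Apply this map to the terms of $C(t)$ with $n=0$, and send the other terms to zero. Since $B_+$ acts by zero on $X$, this is a chain map. Summing over $X$, we get
\[
\tau\colon C(t)\to\bigoplus_{X\in\mathcal X_\mu}H_\mu(K)[t].
\]
At $t=0$ it induces the projection onto the summands indexed by $\mathcal X_\mu$.

Let $C'(t)$ be the cocone of $\tau$. By \eqref{eq:U}, the cohomology of $C'(0)$ has dimension $\dim U$. Upper semicontinuity gives
\begin{equation}\label{eq:semi}
\dim H^*(C'(q))\le\dim U .
\end{equation}

At $t=q$, the $X$-component of $\tau$ is the transfer along the left module $X^*$. Its composite with $F_i$ is the transfer along the restriction of $X^*$ to words ending in $i$. This restriction is zero, because $\EE_iX=0$. Hence
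\[
U\subset\ker\tau=\operatorname{im}\big(H^*(C'(q))\to\qH_\mu\big).
\]
Together with \eqref{eq:semi}, this shows that $H^*(C'(q))$ injects into $\qH_\mu$ in every bidegree, with image $U$. By the long exact sequence, $\tau$ is surjective with kernel $U$. Therefore $m_\mu\cong\bigoplus_{X\in\mathcal X_\mu}H_\mu(K)$.
\end{proof}

\begin{corollary}\label{cor:three}
Let $K$ be evenly framed and $\lambda=\lambda_1+\dots+\lambda_\ell$. The following bigraded, weight-graded vector spaces are all isomorphic to $H_\lambda(K)\otimes V_\lambda$:
\begin{enumerate}
\item the quantum annular homology $\qH(K^\lambda)$ of a single strand;
\item the quantum annular homology of $K^\bl$ with the projector $P_\bl$ inserted;
\item the $V_\lambda$-isotypic summand of $\qH(K^\bl)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) and (3) this is Theorem~\ref{thm:cable}. By cyclicity, (2) is the quantum Hochschild homology of $T^\lambda$ with coefficients in the kernel of $p_\bl\circ\Phi(K^\bl)\circ\iota_{X_0}$. This kernel is $\Phi(K^\lambda)$, by Theorem~\ref{thm:slide} and \eqref{eq:split}.
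\end{proof}

\end{document}
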